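# A short proof of Traldi's theorem on the involutory medial quandle of a link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traldi extended Joyce's description of the involutory medial quandle from knots to links. We give a short, elementary proof of all three of his main theorems. The first homology of the double branched cover acts on the quandle with one orbit for each component, and each stabilizer is generated by a longitude. For a link with $\mu\ge2$ components and nonzero determinant, the proof gives the exact order $\mu|\det L|/2$. It also covers two-component links of determinant zero, which Traldi's paper left open.

## 1. Introduction

### Definitions

In this paper *quandle* means *involutory medial quandle*: a set with an operation satisfying
$$x\triangleright x=x,\qquad (x\triangleright y)\triangleright y=x,\qquad (x\triangleright y)\triangleright(z\triangleright t)=(x\triangleright z)\triangleright(y\triangleright t).$$
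Right distributivity follows by putting $t=z$. The *orbits* are the classes of the equivalence relation generated by $x\sim x\triangleright y$. An abelian group $B$ gives a quandle $\operatorname{Core}(B)$, with $x\triangleright y=2y-x$.

Let $L=K_1\cup\dots\cup K_\mu$ be a link in $S^3$, with double branched cover $X_2$. Fix a diagram with arc set $A$ and crossing set $C$. After adding kinks if necessary, every component passes under at least once, so $|A|=|C|$. Choose an arc $m_i$ of each $K_i$. At a crossing, write $a$ for the overpassing arc and $b,b'$ for the underpassing arcs.

* $\operatorname{IMQ}(L)$ is the quandle with generators $q_a$ ($a\in A$) and crossing relations $q_b\triangleright q_a=q_{b'}$.
* $\operatorname{IMG}(L)$ is the group with generators $g_a$, relations $g_a^2=1$, crossing relations $g_ag_bg_a=g_{b'}$, and relations $xyz=zyx$ for all conjugates $x,y,z$ of generators. The set of these conjugates, with $x\triangleright y=yxy$, is $\operatorname{QIMG}(L)$.
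* $M=M(L)$ is the abelian group generated by $A$ with crossing relations $2a=b+b'$. The homomorphism $w:M\to\mathbb Z$ sends every arc to $1$, and $H=\ker w$.

Write $\bar x$ for the class of $x$ in $M/2M$. Modulo 2, the crossing relations just identify the arcs of each component. So $\bar m_1,\dots,\bar m_\mu$ is a basis of $M/2M$. Put
$$Q_A(L)=\{x\in M:\ w(x)=1,\ \bar x\in\{\bar m_1,\dots,\bar m_\mu\}\}\subseteq\operatorname{Core}(M).$$
This is the quandle called $Q_A(L)_\nu$ in [5]. Indeed, the map $\phi_\nu$ used there records $w(x)$ and the last $\mu-1$ coordinates of $\bar x$, and these determine the first coordinate.

### The theorem

**Theorem.** Let $d=|\det L|$.

**(A) Maps.**

1. The assignment $q_a\mapsto g_a$ defines a surjection $\operatorname{IMQ}(L)\to\operatorname{QIMG}(L)$. It is an isomorphism if $\mu\le2$. If $\mu>2$ and $d\ne0$, the two quandles are not isomorphic.
2. The assignment $g_a\mapsto a$ defines an isomorphism $\operatorname{QIMG}(L)\to Q_A(L)$.
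3. $Q_A(L)$ embeds in $\operatorname{Core}(H_1(X_2))$. The two are isomorphic if $\mu\le2$. If $\mu>2$, there is no surjective quandle map from the first to the second.

**(B) Orders.** If $d=0$, all four quandles are infinite. If $\mu=1$, all four have order $d$. If $\mu\ge2$ and $d\neq0$, then $|H_1(X_2)|=d$ and
$$|\operatorname{IMQ}(L)|=\frac{\mu d}{2},\qquad |\operatorname{QIMG}(L)|=|Q_A(L)|=\frac{\mu d}{2^{\mu-1}}.$$

**(C) Strength as invariants.** For a second link $L'$, consider these statements:

* (i) $\operatorname{IMQ}(L)\cong\operatorname{IMQ}(L')$;
* (ii) $\operatorname{QIMG}(L)\cong\operatorname{QIMG}(L')$;
* (iii) $Q_A(L)\cong Q_A(L')$;
* (iv) $\operatorname{Core}(H_1(X_2))\cong\operatorname{Core}(H_1(X_2'))$.

Then (i) ⇒ (ii) ⇔ (iii) ⇒ (iv), and (iii) implies $H_1(X_2)\cong H_1(X_2')$. The implication (ii) ⇒ (i) holds for $\mu\le2$ and fails for every $\mu\ge3$. The implication (iv) ⇒ (iii) holds for $\mu\le3$. It fails for every $\mu\ge4$, even for links with homeomorphic double branched covers.

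### Previous work

Joyce [2, §18] proved that $\operatorname{IMQ}(K)\cong\operatorname{Core}(H_1(X_2))$ for a knot $K$. The theorem for links is due to Traldi [5, Theorems 9–11]. The version above is stronger than his in three respects.

* For $\mu\geq2$ and $d\ne0$, he proves the bounds $\mu d/2^{\mu-1}\le|\operatorname{IMQ}(L)|\le\mu d/2$.
* For $\mu=2$, he assumes $d\ne0$ in (A1) and in (ii) ⇒ (i).
* His counterexamples have three or four components.

Traldi later treated medial quandles without the involutory axiom [6], and constructed the medial quandle of a link from the peripheral structure of its reduced Alexander module [7]. Proposition 2 below is an involutory counterpart of that result. I have not been able to consult the text of [7], and I claim no priority for Proposition 2 or for the sharper statements.

### What is new

The contribution is the proof. One short lemma, applied twice, determines both $\operatorname{IMQ}(L)$ and $\operatorname{QIMG}(L)$. It needs neither Alexander module theory nor the structure theory of medial quandles.

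| Step | In [5] | Here |
|---|---|---|
| $\operatorname{QIMG}\cong Q_A$ | Fox calculus, Crowell's derived module, semiregularity and displacement groups (§§3–5, 8, 9) | Lemma 1 and reflections of $M$ |
| Longitudes | Even diagrams, Wirtinger redundancy and minors (§6) | One sum and a checkerboard colouring |
| Recovering $M$ from a quandle | Two kernel computations (§§11, 12) | A universal property |
| Counterexamples | Computations of groups and quandles (§§7, 15) | Two parity checks |

Several ideas are borrowed. The map $x\mapsto s_xs_o$ in Lemma 1 is a known device: see [1, §2], which credits Romanowska and Smith, and [5, §4]. Describing link quandles by cosets of peripheral subgroups goes back to Joyce [2] and Matveev [4]. From [5] come the observation that longitudes fix their orbits, the parity idea in Lemma 3, the translation used when $\mu=3$, and the links of Section 5, to which we add split unknots.

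## 2. Classical facts about $H$

We use the standard fact that $H_1(X_2)$ has order $d$ if $d\neq0$ and is infinite if $d=0$ [3, Theorem 9.1 and Corollary 9.2].

It is also classical that $H\cong H_1(X_2)$, and we recall why. The double cover of the Wirtinger presentation complex has two vertices $v_0,v_1$. Each generator $a$ lifts to an edge $a_0$ from $v_0$ to $v_1$ and an edge $a_1$ back. Filling in the branch set kills the lifted squares of meridians $a_0+a_1$, so we may write $a_0=a$ and $a_1=-a$. The two lifts of a relator $aba^{-1}b'^{-1}$ then give $\pm(2a-b-b')$. Thus 1-chains modulo boundaries form $M$, and the boundary map is $x\mapsto w(x)(v_1-v_0)$. Its kernel is $H$.

Write $H[2]=\{h\in H:2h=0\}$. Since $M=\mathbb Zm_1\oplus H$ and $H$ is finitely generated,
$$2^{\mu-1}=|H/2H|=2^{\operatorname{rank}H}\,|H[2]|. \tag{1}$$
Since $H\cap2M=2H$, we also have
$$Q_A(L)=\bigsqcup_{i=1}^{\mu}\,(m_i+2H). \tag{2}$$

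## 3. The action of $H$

Write $Q=\operatorname{IMQ}(L)$. Let $p:Q\to\operatorname{Core}(M)$ be the quandle map with $p(q_a)=a$. Its image lies in the subquandle $E=w^{-1}(1)$. Every element of $H$ is a sum of differences of arcs, hence a sum of elements $p(y)-p(z)$.

The map $p$ has a universal property:

> **(U)** Every quandle map $f:Q\to\operatorname{Core}(B)$ equals $\tilde f\circ p$ for a unique homomorphism $\tilde f:M\to B$.

Indeed, $a\mapsto f(q_a)$ respects the relations of $M$, and quandle maps that agree on generators are equal.

**Lemma 1.** *Let $x\mapsto s_x$ be a map from $Q$ to a group $\Gamma$ such that, for all $x,y,z$,*
$$s_x^2=1,\qquad s_{x\triangleright y}=s_ys_xs_y,\qquad s_xs_ys_z=s_zs_ys_x.$$
*Then there is a homomorphism $\tau:M\to\Gamma$ with $\tau(p(x)-p(y))=s_xs_y$ for all $x,y$.*

*Proof.* Fix $o\in Q$ and put $t_x=s_xs_o$. These elements generate an abelian group $B$, because
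$$t_xt_y=(s_xs_os_y)s_o=(s_ys_os_x)s_o=t_yt_x.$$
Also $t_xt_y^{-1}=s_xs_y$, so $t_{x\triangleright y}=t_yt_x^{-1}t_y$. Thus $x\mapsto t_x$ is a quandle map to $\operatorname{Core}(B)$. Apply (U). ∎

The permutations $\beta_y(x)=x\triangleright y$ of $Q$ satisfy the hypotheses of Lemma 1. They square to the identity, and distributivity gives $\beta_{x\triangleright y}=\beta_y\beta_x\beta_y$. Mediality says $\beta_{x\triangleright y}\beta_z=\beta_{z\triangleright y}\beta_x$, which becomes the third hypothesis after cancelling $\beta_y$ on the left.

So $H$ acts on $Q$. We write the action as $x+h=\tau(h)(x)$. By construction,
$$(x\triangleright z)\triangleright y=x+\big(p(y)-p(z)\big). \tag{3}$$
Putting $z=x$ in (3) gives the first formula below, and applying $p$ to (3) gives the second:
$$x\triangleright y=x+\big(p(y)-p(x)\big),\qquad p(x+h)=p(x)+2h. \tag{4}$$
By (3) and (4), the $H$-orbits are the quandle orbits.

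Now walk once around $K_i$, through the arcs $m_i=b_0,b_1,\dots,b_k=m_i$. Let $a_j$ be the overpassing arc between $b_j$ and $b_{j+1}$. Define elements of $H$ by
$$h_j=\sum_{0\le l<j}(a_l-b_l),\qquad \lambda_i=h_k.$$
We call $\lambda_i$ the *longitude* of $K_i$. By (4), the crossing relations read $q_{b_{j+1}}=q_{b_j}+(a_j-b_j)$. Hence
$$q_{b_j}=q_{m_i}+h_j,\qquad b_j=m_i+2h_j. \tag{5}$$
Taking $j=k$ shows that $\lambda_i$ fixes $q_{m_i}$ and that $2\lambda_i=0$.

**Proposition 2.** *$Q$ has exactly $\mu$ orbits, namely $Q_i=q_{m_i}+H$. We have $p(Q_i)=m_i+2H$, so $p(Q)=Q_A(L)$. Every point of $Q_i$ has stabilizer $\langle\lambda_i\rangle=\{0,\lambda_i\}$.*

*Proof.* A word in the generators lies in the orbit of its leftmost letter, so it lies in some $Q_i$ by (5). By (4), $p(Q_i)=m_i+2H$. These cosets are disjoint, so the $Q_i$ are distinct. Since $H$ is abelian, it remains only to show that the stabilizer of $q_{m_i}$ is contained in $\langle\lambda_i\rangle$.

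Let $Y$ be the $H$-set $\bigsqcup_iH/\langle\lambda_i\rangle$, and let $y_i$ be the zero of its $i$th part. Define
$$P(y_i+h)=m_i+2h,\qquad x\triangleright y=x+\big(P(y)-P(x)\big).$$
The map $P$ is well defined because $2\lambda_i=0$. Clearly $x\triangleright x=x$ and $P(x\triangleright y)=2P(y)-P(x)$. It follows that
$$(x\triangleright z)\triangleright y=x+\big(P(y)-P(z)\big). \tag{6}$$
This gives the involutory law. It also shows that $(x\triangleright y)\triangleright(z\triangleright t)=x+(2P(t)-P(z)-P(y))$ is symmetric in $y$ and $z$. So $Y$ is a quandle.

For the arcs of $K_i$, set $f(q_{b_j})=y_i+h_j$. The values for $j=0$ and $j=k$ agree. By (5), $Pf(q_a)=a$ for every arc $a$, so
$$f(q_{b_j})\triangleright f(q_{a_j})=y_i+(h_j+a_j-b_j)=f(q_{b_{j+1}}).$$
Thus $f$ extends to a quandle map $Q\to Y$ with $Pf=p$. Comparing (3) with (6) shows that $f$ commutes with the action of $H$. An element of $H$ that fixes $q_{m_i}$ therefore fixes $y_i$, and so lies in $\langle\lambda_i\rangle$. ∎

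**Lemma 3.** *If $\mu\ge2$ and $d\ne0$, then every $\lambda_i$ is nonzero.*

*Proof.* Let $r:\mathbb Z^C\to\mathbb Z^A$ send each crossing to $2a-b-b'$. Its cokernel $M$ has rank 1 and $|A|=|C|$, so $\ker r$ has rank 1.

Colour the regions of the projection as a checkerboard. Direct each edge of the projection so that black lies on its left, and label it with the arc containing it. Around a crossing $c$, the four edge ends point alternately in and out. So the sum of the incoming labels minus the sum of the outgoing labels is $\varepsilon_c\,r(c)$, with $\varepsilon_c=\pm1$. Each edge is incoming once and outgoing once, so the vector $\varepsilon=(\varepsilon_c)$ lies in $\ker r$. Hence $\ker r=\mathbb Z\varepsilon$.

Let $\chi\in\mathbb Z^C$ be the indicator vector of the crossings where $K_i$ passes under. Then $r(\chi)=2\ell$, where $\ell=\sum_{j<k}(a_j-b_j)\in\mathbb Z^A$ represents $\lambda_i$. If $\lambda_i=0$, then $\ell=r(v)$ for some $v$, and $\chi-2v\in\mathbb Z\varepsilon$. All entries of $\chi$ then have the same parity. But $\chi$ has both a 1 and a 0, because $\mu\ge2$ and every component passes under. ∎

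## 4. Proof of the theorem, apart from the counterexamples

**The surjection in (A1), and (A2).** The operation of $\operatorname{QIMG}(L)$ is idempotent and involutory. It is medial because $(x\triangleright y)\triangleright(z\triangleright t)$ is the conjugate of $x$ by $t(zty)=t(ytz)$. The $g_a$ generate this quandle and satisfy the crossing relations. So $q_a\mapsto g_a$ defines a surjection $\pi:Q\to\operatorname{QIMG}(L)$.

Since $p(Q)=Q_A(L)$, part (A2) amounts to saying that $\pi$ and $p$ have the same fibres. Lemma 1, applied to $s_x=\pi(x)$, shows that $p(x)=p(y)$ implies $\pi(x)=\pi(y)$.

For the converse, consider the reflections $\rho_u(v)=u-v$ of $M$. They satisfy $\rho_u^2=1$ and $\rho_t\rho_u\rho_v=\rho_{t-u+v}$. Hence $g_a\mapsto\rho_a$ respects all the relations of $\operatorname{IMG}(L)$, and the resulting homomorphism sends $\pi(x)$ to $\rho_{p(x)}$. So $\pi(x)$ determines $p(x)=\rho_{p(x)}(0)$.

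**(A3).** Translation by $m_1$ identifies $\operatorname{Core}(H)$ with $E$. In $E$ we have $x\triangleright y=x+2(y-x)$, so the orbits of $E$ are the cosets of $2H$ that it contains. By (1) there are $2^{\mu-1}$ of them, and by (2) $Q_A(L)$ is the union of $\mu$ of them.

If $\mu\le2$, it follows that $Q_A(L)=E$. If $\mu>2$, then $E$ has more orbits than $Q$. So $E$ is not a quotient of $Q$, nor of its quotient $Q_A(L)$.

**(B).** If $d=0$, then $H$ and its finite-index subgroup $2H$ are infinite, and so all four quandles are infinite. If $d\ne0$, then (1) and (2) give $|Q_A(L)|=\mu d/2^{\mu-1}$, and Proposition 2 gives
$$|Q|=\sum_{i=1}^{\mu}|H/\langle\lambda_i\rangle|.$$
For $\mu\ge2$, this is $\mu d/2$ by Lemma 3. For $\mu=1$, equation (1) shows that $H$ is finite and $H[2]=0$. Thus $\lambda_1=0$ and $|Q|=d$.

**The rest of (A1).** By Proposition 2 and (4), $p$ is injective exactly when $\langle\lambda_i\rangle=H[2]$ for every $i$. Suppose $\mu\le2$. If $H[2]=0$, the condition holds. Otherwise (1) forces $\mu=2$, $\operatorname{rank}H=0$ and $|H[2]|=2$, and the condition holds by Lemma 3. So $p$ is injective, and hence so is $\pi$.

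If $\mu>2$ and $d\ne0$, the two quandles have different orders by (B).

**The implications in (C).** Part (A2) gives (ii) ⇔ (iii).

Since $p$ maps $Q$ onto $Q_A(L)$, the inclusion $Q_A(L)\subseteq M$ also has the universal property (U). An isomorphism as in (i) or (iii) therefore induces a group isomorphism $M\to M'$ carrying $Q_A(L)$ onto $Q_A(L')$. It preserves $w$, because $w=1$ on these generating sets. So it carries $H$ onto $H'$. This proves
$$\text{(i)}\Rightarrow\text{(iii)}\Rightarrow H\cong H'\Rightarrow\text{(iv)}.$$

Statement (iv) forces $L$ and $L'$ to have the same number of components, by counting orbits. If $\mu\le2$, all four statements are then equivalent by (A).

If $\mu=3$, then $Q_A(L)$ is $E$ with one orbit omitted, and likewise for $L'$. Translations by $H'$ are automorphisms of $E'$ that permute its orbits transitively. So any isomorphism $E\to E'$, followed by a suitable translation, matches the omitted orbits. This proves (iv) ⇒ (iii) for $\mu=3$.

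## 5. The counterexamples

Let $J$ be the Hopf link, $U^k$ the unlink of $k$ components, and $\sqcup$ split union. The group $M$ of a split union is the direct sum of the groups of its pieces.

The standard diagram gives $M(J)=\langle m_1,m_2\mid 2m_1=2m_2\rangle$. The alternating diagram of the chain $J\#J$ has arcs $m_1,m_2,m_2',m_3$ and relations
$$2m_2=2m_1=m_2+m_2'=2m_3=2m_2'.$$
Thus $m_2'=m_2$, and
$$M(J\#J)=\langle m_1,m_2,m_3\mid 2m_1=2m_2=2m_3\rangle. \tag{7}$$
In both examples, $L=(J\#J)\sqcup U^{\mu-3}$.

**(ii) does not imply (i) when $\mu\ge3$.** Let $T$ be the closure of the pure braid $(\sigma_1\sigma_2)^3$, and put $L'=T\sqcup U^{\mu-3}$. Each factor $\sigma_1\sigma_2$ carries the left strand over the other two, changing the arc labels by $(x,y,z)\mapsto(2x-y,\,2x-z,\,x)$. Three steps give
$$(x-2y+2z,\ \ 2x-3y+2z,\ \ 2x-2y+z).$$
Closing the braid therefore imposes exactly $2x=2y=2z$. So $M(T)$ also has presentation (7), with one generator on each component. Hence $Q_A(L)\cong Q_A(L')$, and (ii) holds.

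In $\operatorname{IMQ}(L)$ we have the crossing relation $q_{m_1}\triangleright q_{m_2}=q_{m_1}$, between elements of different orbits. Suppose that $x\triangleright y=x$ in $\operatorname{IMQ}(L')$, with $x$ in orbit $i$ and $y$ in orbit $j\neq i$. By (4) and Proposition 2, $p(y)-p(x)\in\{0,\lambda_i\}$. Reducing modulo 2 gives $\bar\lambda_i=\bar m_i+\bar m_j$.

However, the $\bar m_i$-coordinate of $\bar\lambda_i$ is zero. A split unknot has $\lambda_i=0$. A component of $T$ passes under exactly twice, once beneath each of the other two, so its $\bar\lambda_i$ is the sum of their two basis vectors. This contradiction shows that (i) fails.

**(iv) does not imply (iii) when $\mu\ge4$.** Put $L'=J\sqcup J\sqcup U^{\mu-4}$. We use three standard facts about double branched covers: the cover of $J$ is $\mathbb{RP}^3$; a connected sum of links gives the connected sum of the covers; and a split union gives that connected sum with one extra summand $S^1\times S^2$. For both $L$ and $L'$, the cover is therefore the connected sum of two copies of $\mathbb{RP}^3$ and $\mu-3$ copies of $S^1\times S^2$. In particular, (iv) holds.

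In $Q_A$, the condition $2x=2y$ is equivalent to $x\triangleright y=x$, so isomorphisms preserve it. By (7), $Q_A(L)$ has three distinct elements with equal doubles.

The elements of order 2 in $M(L')$ are $m_1-m_2$, $m_3-m_4$ and their sum. Three distinct elements with equal doubles would have all three of these as differences. But the sum has four nonzero coordinates modulo 2, whereas a difference of two elements of $Q_A(L')$ has at most two. So (iii) fails, and hence so does (i).

This completes the proof of the theorem. ∎
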